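\documentclass[fleqn]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathrm e}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Isotropic melting and Morse index in nematics at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider arbitrary critical points of the Landau-de Gennes energy in a bounded domain $\Omega\subset\mathbb R^3$. We bound the gradient of the order parameter and the deficit of its norm, up to the boundary, by their natural scale times $C\exp(2\pi m/\sqrt7)$, where $m$ is the Morse index and $C$ is universal. This dependence on $m$ is optimal. In particular, below a temperature which depends only on the bulk constants, stable configurations do not vanish in any sample that is large compared with the correlation length. For topologically non-trivial boundary data we deduce biaxial escape, and we find the exact order of the norm deficit for all temperatures $T<T_*$ and all elastic constants.
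\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules locally share an orientation. In the theory of de Gennes this order is encoded by an element of
\[
\mathcal S=\{Q\in\mathbb R^{3\times3}\colon Q=Q^{\mathsf T},\ \tr Q=0\}\simeq\mathbb R^5,
\]
whose unit sphere we denote by $\Sp^4$. A nonzero tensor is \emph{uniaxial} if it has a double eigenvalue, and \emph{biaxial} otherwise. The equilibria of a sample $\Omega\subset\mathbb R^3$ are the critical points $Q\colon\Omega\to\mathcal S$ of
\[
F_T(Q)=\int_\Omega\Big(\frac L2|\nabla Q|^2+\frac{\alpha(T-T_*)}2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4\Big)dx,
\]
where $L,\alpha,b,c>0$ and $T<T_*$. We use the variables
\begin{gather*}
t=\frac{\alpha(T_*-T)c}{b^2},\qquad s_*=\frac{b}{4c}\big(1+\sqrt{1+24t}\big),\qquad u=\sqrt{\frac32}\,\frac{Q}{s_*},\\
\mu=\frac{\alpha(T_*-T)}L,\qquad \lambda=\frac{bs_*}{3L},\qquad\text{so that}\quad
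\frac\lambda\mu=\frac{1+\sqrt{1+24t}}{12t}.
\end{gather*}
As $T$ and $L$ vary, $(\lambda,\mu)$ ranges over $(0,\infty)^2$. The bulk energy is least when $u$ lies in the projective plane
\[
\mathcal N=\Big\{\sqrt{3/2}\,\big(n\otimes n-\tfrac13I\big)\colon n\in\Sp^2\Big\}\subset\Sp^4 .
\]
We prescribe $u=g$ on $\partial\Omega$, with $g\colon\partial\Omega\to\Sp^4$ smooth. The usual case is that of $\mathcal N$-valued data.

In the core of a defect, the tensor may either vanish (\emph{isotropic melting}) or become strongly biaxial (\emph{biaxial escape}). Contreras and Lamy \cite{CL} proved that minimizers do not vanish when $T<T_0$. There $\Omega$ is simply connected, $g$ is $\mathcal N$-valued, and $T_0$ is obtained for fixed $\Omega$, $g$ and $L$.

Our main result is a quantitative estimate which holds for every critical point and all values of the parameters. The \emph{Morse index} of a critical point is the number of negative Dirichlet eigenvalues of the second variation, and \emph{stable} means of index zero. The geometry enters only through a length $r_0=r_0(\Omega,g)>0$, defined in Section~\ref{srescal}, below which $\partial\Omega$ is almost flat and $g$ almost constant in $C^2$.

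\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $g\colon\partial\Omega\to\Sp^4$ smooth, $T<T_*$ and $L>0$. Every critical point of $F_T$ with $u=g$ on $\partial\Omega$ and Morse index $m$ satisfies $|u|\le1$ and
\begin{equation}\label{mainest}
\sup_\Omega\Big(|\nabla u|^2+\mu(1-|u|^2)\Big)\le C\,\ee^{2\pi m/\sqrt7}\,\big(\lambda+r_0^{-2}\big).
\end{equation}
In particular, there is a universal $t_0$ such that every stable critical point satisfies $|u|\ge1/2$ in $\Omega$ as soon as
\begin{equation}\label{regime}
t\ge t_0\qquad\text{and}\qquad\mu r_0^2\ge t_0 .
\end{equation}
\end{theorem}

The regime \eqref{regime} contains the limit $T\to-\infty$ of \cite{CL}. It also contains the limit $L\to0$ at any fixed temperature with $t\ge t_0$. For unstable critical points, \eqref{mainest} says that melting forces
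\begin{equation}\label{indexlow}
m\ge\frac{\sqrt7}{2\pi}\log\frac{\mu}{\lambda+r_0^{-2}}-C .
\end{equation}
This cannot be improved.

\begin{theorem}\label{sharp}
Let $\Omega$ be the unit ball.
\begin{itemize}
\item[(i)] There is a smooth $g\colon\partial\Omega\to\Sp^4$ such that, for every $\mu\ge1$ and all sufficiently small $\lambda>0$, some critical point vanishes at the origin and has index $m\le\frac{\sqrt7}{2\pi}\log\mu+C$, with $C$ universal. Thus \eqref{mainest} is attained, up to a universal factor, for arbitrarily large $m$.
\item[(ii)] Let $g(x)=\sqrt{3/2}\,(x\otimes x-\frac13I)$ and fix $L$. The radial hedgehog, which vanishes at the origin, has index of exact order $\log t$ as $t\to\infty$.
\end{itemize}
\end{theorem}

As in \cite{CL}, the proof of Theorem~\ref{main} relates $u$ to $\Sp^4$-valued harmonic maps by rescaling. Having neither minimality nor an energy bound, we extract the energy bound from the second variation, by means of test fields which vanish on $\partial\Omega$. We then examine all the scales around a point where the left-hand side of \eqref{mainest} is large. At all but boundedly many of them, either $u$ has many unstable directions, or it is close to the equator map $x/|x|\in\Sp^2\subset\Sp^4$. That map has $\sqrt7/\pi$ unstable directions per unit of $\log|x|$, and we show that the errors made in replacing $u$ by it are summable over the scales.

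We turn to biaxial escape. Set $\tau(u)=\sqrt6\tr u^3$, so that $|\tau(u)|\le|u|^3$. The biaxiality parameter is $\beta=1-\tau^2/|u|^6\in[0,1]$, and $\beta=1$ means maximal biaxiality. We call $g\colon\partial\Omega\to\mathcal N$ \emph{topologically non-trivial} if it has no continuous extension $\overline\Omega\to\mathcal N$. Data which force line defects are allowed.

\begin{corollary}\label{biax}
Let $g\colon\partial\Omega\to\mathcal N$ be smooth and topologically non-trivial.
\begin{itemize}
\item[(i)] Under \eqref{regime}, every stable critical point has $\beta=1$ at some $x_0\in\Omega$, and $\beta\ge3/4$ in the ball of centre $x_0$ and radius $C^{-1}(\lambda+r_0^{-2})^{-1/2}$, with $C$ universal.
\item[(ii)] There is $K=K(\Omega,g,m)$ such that, for all $T<T_*$ and $L>0$, every critical point of index at most $m$ satisfies
\[
\frac1K\,\frac{1+\lambda}{1+\lambda+\mu}\le\max_{\overline\Omega}\,(1-|u|^2)\le K\,\frac{1+\lambda}{1+\lambda+\mu}.
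\]
\end{itemize}
\end{corollary}

Hence minimizers satisfy $|u|\to1$ uniformly if and only if $t\to\infty$ and $t/L\to\infty$. For fixed $L$ the exact rate is $t^{-1/2}$.

The closest results since \cite{CL} concern global minimizers. For fixed $L$ and $t\to\infty$, Henao, Majumdar and Pisante \cite{HMP} proved that $|u|\to1$ uniformly and that the strongly biaxial regions have diameter of order $t^{-1/4}$. For fixed $\lambda$ and $\mu\to\infty$, Dipasquale, Millot and Pisante \cite{DMP} proved that $|u|\to1$ uniformly, and Fu, Wang and Wang \cite{FWW} obtained the rate $O(1/\mu)$. The parameters $\lambda,\mu$ are those of \cite{DMP}, up to a numerical factor. These convergence statements for $|u|$ follow from the case $m=0$ of \eqref{mainest}.

Several tools come from the theory of harmonic maps. Testing stability with conformal fields of the target is the method of Schoen and Uhlenbeck \cite{SU}. It was used for the compactness and regularity of stable maps in \cite{HW,LW}, and Karpukhin and Stern \cite{KS} studied Ginzburg-Landau approximations of bounded index. The instability of the equator map is due to J\"ager and Kaul \cite{JK}. Counting the scales at which a map is not almost homogeneous is an idea from Cheeger and Naber \cite{CN}.

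Section~\ref{sprop} reduces Theorem~\ref{main} to a local statement and collects the basic estimates. Section~\ref{sblowup} describes the blow-up limits, and Section~\ref{scount} adds up the unstable directions. Theorem~\ref{sharp} is proved in Section~\ref{ssharp}. Section~\ref{sbiax} contains the proof of Corollary~\ref{biax} and some remarks on what remains open.

\section{Properties of critical Q-tensors}\label{sprop}

Constants denoted by $C$ or implicit in $O(\cdot)$ are universal, unless stated otherwise.

\subsection{Rescaling}\label{srescal}

Write $w=1-|u|^2$. Since $2cs_*^2=bs_*+3\alpha(T_*-T)$, the energy $F_T(Q)$ differs by a constant from $\frac23s_*^2L\int_\Omega e(u)$, where
\[
e(u)=\frac12|\nabla u|^2+W,\quad W=\frac\mu4w^2+\lambda h(u),\quad h(u)=\frac{3|u|^4-4\tau(u)+1}{12}.
\]
The function $h$ is nonnegative and vanishes on $\mathcal N$. Critical points in $H^1$ are smooth on $\overline\Omega$ and satisfy
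\begin{gather}
\Delta u=-\mu wu+\lambda\nabla h(u),\label{EL}\\
-\tfrac12\Delta w+\mu w(1-w)=|\nabla u|^2+\lambda\big(|u|^4-\tau(u)\big).\label{eqw}
\end{gather}
By \eqref{eqw}, $w$ has no negative minimum, so $|u|\le1$. The second variation is
\[
\mathcal H(\Phi)=\int_\Omega|\nabla\Phi|^2-\mu w|\Phi|^2+2\mu(u\cdot\Phi)^2+\lambda\nabla^2h(u)[\Phi,\Phi].
\]
For an open set $A$, let $\ind(u;A)$ be the index of $\mathcal H$ on $H^1_0(\Omega\cap A;\mathcal S)$. It is superadditive on disjoint sets. We say that $u$ is stable in $A$ if $\ind(u;A)=0$. The quantity to be estimated is
\[
\mathcal P=|\nabla u|^2+\mu w .
\]
Replacing $u$ by $u(x_0+r\,\cdot)$ multiplies $\lambda$, $\mu$ and $\mathcal P$ by $r^2$ and preserves the index.

Let $x_0\in\overline\Omega$ and $0<\delta\le1/4$. We call $B=B_r(x_0)$ \emph{$\delta$-flat} if $\lambda r^2\le\delta$ and there are smooth maps $d\colon B\to\mathbb R$ and $G\colon B\to\Sp^4$ with
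\begin{equation}\label{flat}
\begin{gathered}
\Omega\cap B=\{d>0\},\qquad \tfrac12\le|\nabla d|\le2,\qquad r|\nabla^2d|\le\delta,\\
G=g\text{ on }\partial\Omega\cap B,\qquad r|\nabla G|+r^2|\nabla^2G|\le\delta .
\end{gathered}
\end{equation}
This notion is scale invariant, and \eqref{flat} always holds if $B\subset\Omega$. A ball of radius $r'$ contained in $B$ and centred in $\overline\Omega$ is $(\delta r'/r)$-flat. We let $r_0$ be any radius such that \eqref{flat} holds with $\delta=1/4$ in every $B_{r_0}(x_0)$, $x_0\in\overline\Omega$. It exists by compactness.

Theorem~\ref{main} follows from the next statement, with $r=\min(r_0,\frac12\lambda^{-1/2})$. From now on
\[
\kappa=\sqrt7/\pi<1 .
\]

\begin{proposition}\label{local}
If $B_r(x_0)$ is $\frac14$-flat and $m=\ind(u;B_r(x_0))$, then $r^2\mathcal P(x_0)\le C\ee^{2m/\kappa}$.
\end{proposition}

The proof uses the equation, the bound $|u|\le1$ and the boundary condition only inside $B_r(x_0)$. If $B_1$ is $\frac14$-flat, linear $W^{2,p}$ theory gives
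\begin{equation}\label{ell}
\|u\|_{C^{1,1/2}(\overline\Omega\cap B_{1/2})}\le C\big(1+\sup_{\Omega\cap B_1}\mu w\big),\qquad \mathcal P(0)\le C(1+\mu).
\end{equation}
The second bound follows from the first one, applied at scale $(1+\mu)^{-1/2}$.

\subsection{Monotonicity and small energy}

Put $E(r)=\int_{\Omega\cap B_r}e(u)$ and $\theta(r)=E(r)/r$. The next two lemmas are of a classical type (see \cite{CS,MZ}). We prove them because we need constants which do not depend on an energy bound.

\begin{lemma}\label{mono}
There is a universal $C_1$ such that, if $B_1$ is $\delta$-flat, the function $\Theta(r)=(1+C_1\delta r)(1+\theta(r))$ satisfies, for a.e.\ $r<1$,
\begin{gather}
\Theta'(r)\ge\frac1r\int_{\Omega\cap\partial B_r}|\partial_ru|^2+\frac2{r^2}\int_{\Omega\cap B_r}W,\label{mono1}\\
\theta(r)+\int_{\partial\Omega\cap B_r}|\partial_\nu u|^2\le C(1+E'(r)).\label{mono2}
\end{gather}
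\end{lemma}

\begin{proof}
The tensor $\Sigma_{ij}=e(u)\delta_{ij}-\partial_iu\cdot\partial_ju$ is divergence free and has trace $e(u)+2W$. On $\partial\Omega$, both $W$ and the tangential derivatives of $u$ are $O(\delta)$. So, for any vector $X$ and with $\nu$ the outer normal,
\begin{equation}\label{flux}
X\cdot\Sigma\nu=-\tfrac12(X\cdot\nu)|\partial_\nu u|^2+O\big(\delta|X|(1+|\partial_\nu u|)\big)\quad\text{on }\partial\Omega .
\end{equation}
The constant field $X=-\nabla d(0)/|\nabla d(0)|$ satisfies $X\cdot\nu\ge1/2$. Integrating $\dv(\Sigma X)=0$ over $\Omega\cap B_r$ bounds the integral in \eqref{mono2}.

Next take $X=x$. Since $d(0)\ge0$, Taylor's formula gives $x\cdot\nu\ge-\delta|x|^2$ on $\partial\Omega$. Hence $x\cdot\Sigma\nu\le C\delta(1+r^2|\partial_\nu u|^2)$ on $\partial\Omega\cap B_r$, a set of area at most $Cr^2$. Integrating $\dv(\Sigma x)=e(u)+2W$ yields
\[
r^2\theta'=rE'-E\ge r\int_{\Omega\cap\partial B_r}|\partial_ru|^2+2\int_{\Omega\cap B_r}W-C_1\delta r^2(1+E').
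\]
This gives $\theta\le C(1+E')$. It also gives \eqref{mono1}, because $\Theta'=\theta'+C_1\delta(1+E')$.
\end{proof}

\begin{lemma}\label{epsreg}
There is a universal $\varepsilon_0>0$ such that, if $B_1$ is $\varepsilon_0$-flat and $\theta(1)\le\varepsilon_0$, then $\mathcal P\le C$ in $\overline\Omega\cap B_{1/4}$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_k$, each with its own domain and parameters, for which the flatness and $\theta(1)$ tend to $0$ while $\sup_{B_{1/4}}\mathcal P_k\to\infty$. Let $y_k$ maximize $(\frac12-|y|)^2\mathcal P_k(y)$ on $\overline{\Omega}_k\cap\overline B_{1/2}$, and rescale around $y_k$ by the factor $\mathcal P_k(y_k)^{-1/2}$. We keep the same notation for the rescaled objects. Then $\mathcal P_k(0)=1$, $\mathcal P_k\le4$ in $B_2$, and $B_2$ is $o(1)$-flat. By Lemma~\ref{mono}, applied in $B_{1/2}(y_k)$ before rescaling, the energy in $B_2$ tends to $0$.

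By \eqref{ell}, $\nabla u_k\to0$ uniformly in $\overline\Omega_k\cap B_{1/2}$. So $z_k=\mu_kw_k$ satisfies $z_k(0)\to1$. If $\mu_k$ has a bounded subsequence, this contradicts $\int\mu_kw_k^2\to0$. If $\mu_k\to\infty$, then $w_k\le4/\mu_k\to0$ and \eqref{eqw} gives
\[
-\frac1{2\mu_k}\Delta z_k+z_k\le o(1)\quad\text{in }\Omega_k\cap B_{1/2}.
\]
Moreover $z_k\le4$, and $z_k=0$ on $\partial\Omega_k$. The maximum principle gives $z_k\le16|x|^2+o(1)$, again a contradiction.
\end{proof}

\subsection{Stability}

Stability controls the energy. The point of the next lemma is that $\zeta$ need not vanish on $\partial\Omega$.

\begin{lemma}\label{cap}
Let $B_1$ be $\delta$-flat and let $u$ be stable in an open set $A\subset B_1$. Then
\[
\int_\Omega\zeta^2e(u)\le C\int_\Omega\big(|\nabla\zeta|^2+\delta\zeta^2\big)\qquad\text{for all }\zeta\in C_c^\infty(A).
\]
\end{lemma}

\begin{proof}
Let $p=G(0)$. As $G$ stays close to $p$, there is $\mathsf R\colon B_1\to SO(\mathcal S)$ with $\mathsf RG=p$ and $|\nabla\mathsf R|+|\nabla^2\mathsf R|\le C\delta$. The map $v=\mathsf Ru$ satisfies $|v|=|u|$, and $v=p$ on $\partial\Omega$. In this proof, $\approx$ and $\lesssim$ denote equality and inequality up to an additive error $O(\delta(1+|\nabla v|))$. With $\psi=1-v\cdot p\in[0,2]$, equation \eqref{EL} gives
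\begin{equation}\label{three}
\Delta v\approx-\mu wv,\quad \Delta\psi\approx\mu w(1-\psi),\quad \tfrac12\Delta w\approx\mu w(1-w)-|\nabla v|^2 .
\end{equation}
Let $a_1,\dots,a_4$ be an orthonormal basis of $p^\perp$, put $v_j=v\cdot a_j$, and define
\[
V_j=\psi a_j+v_j(p-v)=(a_j-v_jv)+\big(v_jp-(v\cdot p)a_j\big).
\]
These fields vanish on $\partial\Omega$. Set $JV=-\Delta V-\mu wV+2\mu(v\cdot V)v$ and $S=\sum_jV_j\cdot JV_j$. Summing the inequalities $\mathcal H(\zeta\mathsf R^{-1}V_j)\ge0$ and integrating by parts, we get
\begin{equation}\label{stab}
-\int_\Omega\zeta^2S\le C\int_\Omega|\nabla\zeta|^2+\delta\zeta^2(1+|\nabla v|).
\end{equation}

We compute $S$. The second bracket in $V_j$ is a constant skew-symmetric map applied to $v$, so its image under $J$ is $\approx0$. Since $v\cdot(a_j-v_jv)=wv_j$, we find
\[
JV_j\approx2\nabla v_j\cdot\nabla v-\mu w(a_j-v_jv).
\]
Using $\sum v_j^2=2\psi-\psi^2-w$ and $\sum|\nabla v_j|^2=|\nabla v|^2-|\nabla\psi|^2$, we obtain
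\begin{align*}
2\sum_jV_j\cdot(\nabla v_j\cdot\nabla v)&=2\psi|\nabla v|^2-2|\nabla\psi|^2+(2-\psi)\nabla\psi\cdot\nabla w-\tfrac12|\nabla w|^2\\
&\le2\psi|\nabla v|^2,\\
\sum_jV_j\cdot(a_j-v_jv)&=4\psi-(1+w)\sum_jv_j^2=2\psi(1-w)+(1+w)(\psi^2+w).
\end{align*}
Therefore, by \eqref{three},
\begin{align*}
S&\lesssim-\psi\Delta w-\mu w(1+w)(\psi^2+w)\\
&\approx\dv(w\nabla\psi-\psi\nabla w)-\mu w\big[(1+w)(\psi^2+w)+w(1-\psi)\big].
\end{align*}
The last bracket is at least $\psi^2+w$, because $\psi^2-\psi+1\ge0$. Since $|v-p|^2=2\psi-w$, we also deduce from \eqref{three} that
\[
\tfrac12\Delta\big(|v-p|^2+\psi^2\big)\approx|\nabla v|^2+|\nabla\psi|^2+\mu w^2-\mu w\psi^2 .
\]
Altogether,
\[
|\nabla v|^2+2\mu w^2\lesssim-S+\dv Z,\qquad Z=w\nabla\psi-\psi\nabla w+\tfrac12\nabla\big(|v-p|^2+\psi^2\big).
\]
Here $|Z|\le C|\nabla v|$, and $Z=0$ on $\partial\Omega$. We multiply by $\zeta^2$, integrate, and use \eqref{stab} and Young's inequality. Since $e(u)\le C(|\nabla v|^2+\mu w^2+\delta)$, the lemma follows.
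\end{proof}

Where $|u|\ge1/2$ we write $u=\rho U$ with $\rho=|u|$. The normal part of \eqref{EL} is $\Delta\rho=\rho|\nabla U|^2-\mu w\rho+O(\lambda)$, and its tangential part is
\begin{equation}\label{polar1}
\dv(\rho^2\nabla U)+\rho^2|\nabla U|^2U=O(\lambda).
\end{equation}
Let $\Psi\in H_0^1$ be supported in that region, with $\Psi\cdot U=0$. Since $\int|\nabla(\rho\Psi)|^2=\int\rho^2|\nabla\Psi|^2-\rho\Delta\rho\,|\Psi|^2$, we have
\begin{equation}\label{polar2}
\mathcal H(\rho\Psi)=\int\rho^2\big(|\nabla\Psi|^2-|\nabla U|^2|\Psi|^2\big)+O\Big(\lambda\int|\Psi|^2\Big).
\end{equation}

\section{Blowing up}\label{sblowup}

Our blow-up limits will be cones over harmonic maps $\omega\colon\Sp^2\to\Sp^4$. We first show that the equatorial ones are the least unstable. We write $\xi$ for the variable in $\Sp^2$ and $\langle\cdot\rangle$ for the mean over $\Sp^2$.

\begin{lemma}\label{spec}
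Let $\omega\colon\Sp^2\to\Sp^4$ be a nonconstant smooth harmonic map. Let $\Lambda_1\le\Lambda_2$ be the two lowest eigenvalues of $\mathcal J(V)=\langle|\nabla V|^2-|\nabla\omega|^2|V|^2\rangle$, relative to $\langle|V|^2\rangle$, on fields $V\perp\omega$. Then either $\omega$ is a conformal diffeomorphism onto a great $2$-sphere, or $\Lambda_1\le-3$ and $\Lambda_2\le-3/2$.
\end{lemma}

\begin{proof}
Let $D=\langle|\nabla\omega|^2\rangle$. By the theorems of Calabi \cite{Cal} and Barbosa \cite{Bar}, there are two cases. Either $\omega$ is a conformal branched covering of a great $2$-sphere, of degree $k\ge1$, and $D=2k$. Or its image spans $\mathcal S$ and its area is at least $12\pi$, that is, $D\ge6$.

In the first case with $k\ge2$, the constant fields normal to the great sphere give $\Lambda_2\le-D\le-4$.

In the second case, let $\omega_a=\omega\cdot a$ and $V_a=a-\omega_a\omega$ for $a\in\mathcal S$. The equation gives $\langle|\nabla\omega_a|^2\rangle=\langle|\nabla\omega|^2\omega_a^2\rangle$, whence
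\[
\mathcal J(V_a)=3\langle|\nabla\omega_a|^2\rangle-D|a|^2 .
\]
Over an orthonormal basis, $\sum\mathcal J(V_a)=-2D$ and $\sum|V_a|^2=4$. So $\Lambda_1\le-D/2$. The nonnegative form $a\mapsto\langle|\nabla\omega_a|^2\rangle$ on $\mathbb R^5$ has trace $D$, so it is at most $D|a|^2/4$ on some plane. On that plane $\mathcal J(V_a)\le-\frac D4|a|^2\le-\frac D4\langle|V_a|^2\rangle$. So $\Lambda_2\le-D/4$.
\end{proof}

We call a radius $r$ \emph{$\varepsilon$-equatorial} if $\overline B_r\subset\Omega$, $\lambda r^2\le\varepsilon$, and there is a linear isometry $\iota\colon\mathbb R^3\to\mathcal S$ such that
\[
\big|u-\iota(x/|x|)\big|+r\big|\nabla\big(u-\iota(x/|x|)\big)\big|\le\varepsilon\quad\text{on }\partial B_r .
\]
We also set $\kappa_1=(\sqrt{11}+\sqrt5)/(2\pi)$. Note that $\kappa_1>0.88>\kappa$.

\begin{lemma}\label{dicho}
Let $\ell\ge2$ and $M,\varepsilon>0$, and put $R=\ee^{\ell+1}$ and $A=\{1<|x|<\ee^\ell\}$. There is $\delta_1=\delta_1(\ell,M,\varepsilon)\in(0,\frac14]$ with the following property. Assume that
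\begin{itemize}
\item[(a)] $B_R$ is $\delta_1$-flat and $\mu\ge1/\delta_1$;
\item[(b)] $\theta(1/\ee)\ge\varepsilon_0$, $\theta(R)\le M$ and $|\theta(R)-\theta(1/\ee)|\le\delta_1$;
\item[(c)] $\dist(0,\partial\Omega)\notin(\delta_1,R)$.
\end{itemize}
Then either $\ind(u;A)\ge\kappa_1\ell-2$, or every $r\in[1,\ee^\ell]$ is $\varepsilon$-equatorial.
\end{lemma}

\begin{proof}
Suppose that solutions $u_k$ satisfy (a)--(c) with $\delta_1\to0$ and violate both conclusions. We pass to subsequences freely. Inside $B_R$, either $\Omega_k$ is the whole ball, or $\Omega_k$ converges in $C^2$ to a half-space whose boundary contains $0$. Call the limit $\Omega_\infty$. The measures $e(u_k)\mathbf 1_{\Omega_k}dx$ converge weakly in $B_R$ to a measure $\mathfrak m$. Let $A^+=\{1/\ee<|x|<R\}$.

\emph{Step 1: $\mathfrak m$ is homogeneous.} By (b) and \eqref{mono1}, $\theta_k$ converges on $[1/\ee,R]$ to a constant $\theta_\infty\ge\varepsilon_0$, and the integral of $|\partial_ru_k|^2+W_k$ over any compact subset of $A^+$ tends to $0$. For $\phi\in C_c^1(A^+)$, integrate $\dv(\phi\,\Sigma_kx)$ over $\Omega_k$. The boundary term tends to $0$ by \eqref{flux}. Indeed $x\cdot\nu\to0$ uniformly on $\partial\Omega_k\cap B_R$, and $\partial_\nu u_k$ is bounded in $L^2(\partial\Omega_k\cap\operatorname{supp}\phi)$, by \eqref{mono2} at a suitable radius. In the limit,
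\[
\int\partial_r(r\phi)\,d\mathfrak m=\int(\phi+x\cdot\nabla\phi)\,d\mathfrak m=0 .
\]
So, in polar coordinates, $\mathfrak m=dr\otimes\sigma$ on $A^+$ for some finite measure $\sigma$ on $\Sp^2$.

\emph{Step 2: there is no concentration.} Given $\xi\in\Sp^2$, choose more than $\kappa_1\ell$ disjoint balls in $A$ centred on the ray through $\xi$. Since $\ind(u_k;A)<\kappa_1\ell$, there is one of them in which infinitely many $u_k$ are stable. By Lemma~\ref{cap}, $\int\zeta^2d\mathfrak m\le C\int|\nabla\zeta|^2$ for all $\zeta$ supported in that ball. A segment has zero capacity in $\mathbb R^3$, so $\sigma(\{\xi\})=0$.

It follows that $\mathfrak m(\overline B_r(x))/r\to0$ as $r\to0$, for every $x\in A^+$. By Lemma~\ref{epsreg}, $\mathcal P_k$ is locally bounded in $A^+$, up to $\partial\Omega_k$ and uniformly in $k$. By \eqref{ell}, $u_k$ converges locally in $C^1$, up to the boundary, to a map $u_\infty$ on $A^+\cap\overline\Omega_\infty$. We have $|u_\infty|=1$ because $\mu_k\to\infty$. By Step 1 and \eqref{polar1}, $u_\infty=\omega(x/|x|)$ with $\omega$ harmonic, hence smooth. The energy of $u_\infty$ in $A$ is $\theta_\infty(\ee^\ell-1)>0$, so $\omega$ is not constant.

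If $\Omega_\infty$ were a half-space, $\omega$ would be a harmonic map on a hemisphere with constant boundary values. Such a map is constant by Lemaire's theorem \cite{Lem}. Hence $B_R\subset\Omega_k$, and $\omega$ is defined on all of $\Sp^2$.

\emph{Step 3: the two alternatives.} Suppose that $\Lambda_1\le-3$ and $\Lambda_2\le-3/2$, with orthogonal eigenfields $V_1,V_2$. The fields
\[
\Psi_{jn}=r^{-1/2}\sin\Big(\frac{n\pi\log r}{\ell}\Big)V_j(\xi),\qquad j=1,2,\quad n\ge1,
\]
are orthogonal for the form $\int_A|\nabla\Psi|^2-|\nabla u_\infty|^2|\Psi|^2$. This form is negative on $\Psi_{jn}$ when $n^2\pi^2/\ell^2<-\Lambda_j-\frac14$, which happens for at least $\kappa_1\ell-2$ pairs $(j,n)$. Apply \eqref{polar2} to $\Psi-(\Psi\cdot U_k)U_k$, for $\Psi$ in the span of these fields. Since $U_k\to u_\infty$ in $C^1(\overline A)$, we get $\ind(u_k;A)\ge\kappa_1\ell-2$ for large $k$, a contradiction.

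By Lemma~\ref{spec}, $\omega$ is therefore a M\"obius map onto a great sphere. So $|\nabla\omega|^2=2(1-|y|^2)(1-y\cdot\xi)^{-2}$ for some $y\in B_1$. Since $\Sigma_k$ is divergence free in $B_1$, we have $\int_{\partial B_1}\Sigma_kx=0$. In the limit $\langle|\nabla\omega|^2\xi\rangle=0$, which is the balancing condition of \cite{BCL}. It forces $y=0$, so $\omega$ is a linear isometry. Then all $r\in[1,\ee^\ell]$ are $\varepsilon$-equatorial for large $k$, again a contradiction.
\end{proof}

\section{Counting unstable directions}\label{scount}

\subsection{Equatorial scales}

We use the coordinates $x=\ee^s\xi$, and primes denote $s$-derivatives. The constant $\kappa$ comes from the following fact.

\begin{lemma}\label{sturm}
Let $p\ge1/2$ and $q$ be continuous on a compact interval $I$. The number of zeros of any nontrivial solution of $(\ee^sp\eta')'+\ee^sq\eta=0$, and the index of $\int_I\ee^s(p\eta'^2-q\eta^2)$ on $H_0^1(I)$, are both equal to
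\[
\frac\kappa2|I|+O\Big(1+\int_I|p-1|+|q-2|\Big).
\]
\end{lemma}

\begin{proof}
The function $z=p\eta'+\frac{1+i\sqrt7}2\eta$ does not vanish, and
\[
z'/z=\tfrac{-1+i\sqrt7}2+O(|p-1|+|q-2|).
\]
The zeros of $\eta$ are the points where $\arg z\in\pi\mathbb Z$, and there $(\arg z)'=\sqrt7/(2p)>0$. Integrating $\operatorname{Im}(z'/z)$ gives their number. By Sturm's theorems, the index differs from it by $O(1)$.
\end{proof}

\begin{lemma}\label{neck}
There are universal $\varepsilon_1,C_2>0$ such that, if $\ee^s$ is $\varepsilon_1$-equatorial for all $s\in I=[s_1,s_2]$, then
\[
\ind\big(u;\{\ee^{s_1}<|x|<\ee^{s_2}\}\big)\ge\kappa|I|-C_2-C_2\int_I\gamma,
\]
where $\gamma(s)=\langle|\partial_su|^2+w\rangle+\lambda\ee^{2s}$.
\end{lemma}

\begin{proof}
Write $u=\rho U$. On $I\times\Sp^2$ we have $\rho^2=1+O(\varepsilon_1)$, $\ee^{2s}|\nabla U|^2=2+O(\varepsilon_1)$ and $|U'|\le2|\partial_su|\le2\varepsilon_1$.

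\emph{Step 1: a normal frame.} The linear map $\mathsf M(s)=3\langle U\otimes\xi\rangle\colon\mathbb R^3\to\mathcal S$ is $O(\varepsilon_1)$-close to an isometry, and $|\mathsf M'|^2\le C\gamma$. Let $\Pi(s)$ be the orthogonal projection onto the plane $(\operatorname{im}\mathsf M(s))^\perp$. Then $|\Pi'|^2\le C\gamma$. Solving $n_j'=\Pi'n_j$ gives an orthonormal basis $n_1(s),n_2(s)$ of this plane with
\[
n_i\cdot n_j'=0,\qquad|n_j'|^2\le C\gamma .
\]
The functions $y_j=n_j\cdot U$ are $O(\varepsilon_1)$, and on each sphere they are orthogonal to the linear functions of $\xi$. We claim that
\begin{equation}\label{Gamma}
\int_I\Gamma\le C+C\int_I\gamma,\qquad\text{where }\ \Gamma=\gamma+\sum_j\langle y_j^2+|\nabla_\xi y_j|^2\rangle .
\end{equation}
Drop the index $j$ and put $\tilde y=y-2\langle y\rangle$. Equation \eqref{polar1} reads
\[
(\rho^2U')'+\rho^2U'+\dv_\xi(\rho^2\nabla_\xi U)+\rho^2\ee^{2s}|\nabla U|^2U=O(\lambda\ee^{2s}).
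\]
Multiplying by $\tilde yn$ and averaging, we get
\begin{align*}
&\big\langle\rho^2\big(|\nabla_\xi y|^2-\ee^{2s}|\nabla U|^2y\tilde y\big)\big\rangle\\
&\qquad=\langle\rho^2U'\cdot\tilde yn\rangle'+\big\langle\rho^2U'\cdot\big(\tilde yn-(\tilde yn)'\big)\big\rangle+O(\lambda\ee^{2s}).
\end{align*}
We have $y\tilde y=(y-\langle y\rangle)^2-\langle y\rangle^2$. Since $y$ has no spherical harmonics of degree one, $\langle|\nabla_\xi y|^2\rangle\ge6\langle(y-\langle y\rangle)^2\rangle$. For $\varepsilon_1$ small, the left-hand side is thus at least $\frac12\langle y^2+|\nabla_\xi y|^2\rangle$. On the right, the first term is the derivative of a bounded function. The other terms are at most $C\gamma+C\gamma^{1/2}\langle y^2\rangle^{1/2}$, because $\langle|(\tilde yn)'|^2\rangle\le C\gamma$. Integration over $I$ gives \eqref{Gamma}.

\emph{Step 2: the energy on spheres.} Let $|y|^2=y_1^2+y_2^2$. For fixed $s$, the map $\hat U=(U-\Pi U)/\sqrt{1-|y|^2}$ sends $\Sp^2$ to the unit sphere of $\operatorname{im}\mathsf M$. It is uniformly close to $\mathsf M\xi/|\mathsf M\xi|$, so it has degree $\pm1$ and $\langle|\nabla_\xi\hat U|^2\rangle\ge2$. Moreover $(1-|y|^2)|\nabla_\xi\hat U|^2\le|\nabla_\xi U|^2\le C$. Hence
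\begin{equation}\label{degree}
\langle\rho^2|\nabla_\xi U|^2\rangle\ge2-C\Gamma .
\end{equation}

\emph{Step 3: test fields.} For $\eta\in H_0^1(I;\mathbb R^2)$ let $a=\eta_1n_1+\eta_2n_2$ and $\Psi=a-(a\cdot U)U$. Since $a\cdot U=\eta_1y_1+\eta_2y_2$, we have
\begin{gather*}
(1-|y|^2)|\eta|^2\le|\Psi|^2\le|\eta|^2,\qquad\langle|\nabla_\xi\Psi|^2\rangle\le C\Gamma|\eta|^2,\\
\Psi'=\big[a'-(a'\cdot U)U-(a\cdot U)U'\big]-(a\cdot U')U .
\end{gather*}
The bracket is orthogonal to $U$, so
\[
|\Psi'|^2\le|a'|^2+2|a'||\eta||y||U'|+2|\eta|^2|U'|^2 .
\]
Also $|a'|^2\le|\eta'|^2+C\gamma|\eta|^2$, because $n_i\cdot n_j'=0$. It follows that $\langle|\Psi'|^2\rangle\le|\eta'|^2+C\Gamma(|\eta'|^2+|\eta|^2)$. Inserting these bounds and \eqref{degree} into \eqref{polar2}, we find
\[
\mathcal H(\rho\Psi)\le4\pi\int_I\ee^s\Big[(1+C\Gamma)|\eta'|^2-(2-C\Gamma)|\eta|^2\Big]ds .
\]
The right-hand side is the sum of two copies of a scalar form. Lemma~\ref{sturm} and \eqref{Gamma} conclude the proof.
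\end{proof}

\subsection{Proof of Proposition~\ref{local}}

We may assume that the ball is $B_1$, that $m<\infty$ and that $\mathcal P(0)>0$. With $\varrho=\mathcal P(0)^{-1/2}$, we must show that $m\ge\kappa\log(1/\varrho)-C$.

\emph{Step 1: large scales.} Let $j\ge0$ be the least integer such that $u$ is stable in $\{\ee^{-j-1}<|x|<\ee^{-j}\}$, and let $r_*=\ee^{-j-1}$. Then
\begin{equation}\label{outer}
\ind(u;B_1\setminus\overline B_{r_*})\ge j\ge\kappa\log(1/r_*)-1 .
\end{equation}
Lemma~\ref{cap} in the stable annulus gives $E(2r_*)-E(\frac32r_*)\le Cr_*$. By \eqref{mono2}, $\theta(r)\le C$ for some $r\in(\frac32r_*,2r_*)$. Now \eqref{mono1} shows that $\Theta$ is monotone and bounded on $(0,\frac32r_*]$. So there is a universal $M$ which bounds $\theta$ and its total variation on $(0,r_*]$. Integrating \eqref{mono1} over $(0,\frac32r_*)$ also gives
\begin{equation}\label{summable}
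\int_{\Omega\cap B_{r_*}}\frac{|\partial_ru|^2+\mu w^2}{|x|}\,dx\le C .
\end{equation}

\emph{Step 2: exceptional scales.} Fix a universal $\ell\ge2$ with $\kappa_1\ell-2\ge\kappa\ell+C_2$, and let $\delta_1=\delta_1(\ell,M,\varepsilon_1)$. For $i\ge1$ put
\[
r_i=r_*\ee^{-i\ell-1},\qquad A_i=\{r_i<|x|<\ee^\ell r_i\}.
\]
Let $N\ge0$ be the number of $i$ with $r_i\ge\varrho$, so that $N\ell\ge\log(r_*/\varrho)-C$. We claim that $u(r_i\,\cdot)$ satisfies (a)--(c) of Lemma~\ref{dicho} for all $i\le N$, with at most $C$ exceptions.

Indeed $r_i\le\ee^{-i\ell}$ and $r_i/\varrho\ge\ee^{(N-i)\ell}$. The flatness in (a) therefore holds for $i\ge C$. By \eqref{ell}, $\mu r_i^2\ge C^{-1}(r_i/\varrho)^2-1$, which exceeds $1/\delta_1$ for $i\le N-C$. For $C\le i\le N-C$, Lemma~\ref{epsreg} gives $\theta(r_i/\ee)\ge\varepsilon_0$, since otherwise $r_i\le C\varrho$. The intervals $(r_i/\ee,\ee^{\ell+1}r_i)$ lie in $(0,r_*)$ and cover each point at most twice. So the last condition in (b) fails at most $2M/\delta_1$ times. Finally, (c) fails only if $r_i$ lies between two fixed multiples of $\dist(0,\partial\Omega)$. The claim follows.

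\emph{Step 3: summation.} Let $N_1$ be the number of non-exceptional $i$ with $\ind(u;A_i)\ge\kappa\ell+C_2$, and let $N_2$ be the number of the other non-exceptional $i$. By Lemma~\ref{dicho}, all the radii of these $N_2$ annuli are $\varepsilon_1$-equatorial. Group them into maximal runs of consecutive annuli. There are at most $N_1+C$ runs.

On the runs we have $\mu\ee^{2s}\ge1$, $\lambda\ee^{2s}\le1$ and $w\le\mu\ee^{2s}w^2+(\mu\ee^{2s})^{-1}$. By \eqref{summable}, the integral of $\gamma$ over all the runs together is therefore at most $C$. Applying Lemma~\ref{neck} to each run, we obtain
\begin{align*}
\ind(u;B_{r_*})&\ge N_1(\kappa\ell+C_2)+N_2\kappa\ell-C_2(N_1+C)-C\\
&\ge\kappa\ell N-C\ge\kappa\log(r_*/\varrho)-C .
\end{align*}
Adding \eqref{outer} proves Proposition~\ref{local}, and with it Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{sharp}}\label{ssharp}

Both examples are built from a radial profile $f(r)$ with $f(0)=0$, $f(1)=1$, $0<f\le1$ on $(0,1]$, and
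\[
-\Delta f\ge\big(\mu(1-f)-6/r^2\big)f\quad\text{in }B_1\setminus\{0\}.
\]
Any such profile satisfies
\begin{equation}\label{profile}
\mu(1-f(r))\le64/r^2 .
\end{equation}
To see this, let $|x|=r$, and let $\phi$ be the first Dirichlet eigenfunction of $B_{r/2}(x)$, with $\phi(x)=\max\phi=1$. Let $y$ minimize $f/\phi$ on $B_{r/2}(x)\cap\overline B_1$. Then $f(x)\ge f(y)$. If $|y|=1$ we are done. Otherwise $-\Delta f(y)\le4\pi^2r^{-2}f(y)$, so $\mu(1-f(y))\le(24+4\pi^2)/r^2\le64/r^2$.

\medskip\noindent\emph{Proof of (i).} Let $g$ be the restriction to $\Sp^2$ of the linear isometry
\[
\iota(x)=\frac1{\sqrt2}\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix}.
\]
For $\lambda=0$, equation \eqref{EL} has the solution $u_0=f(r)\iota(x/r)$, where $f$ is the Ginzburg-Landau vortex profile: $-\Delta f=(\mu w-2/r^2)f$ with $w=1-f^2$. The form $\mathcal H$ splits along the decomposition of $\mathcal S$ into $\iota(\mathbb R^3)$ and the plane of diagonal tensors. On $\iota(\mathbb R^3)$-valued fields it is the second variation at the vortex in $H^1_0(B_1;\mathbb R^3)$. This is positive definite for every $\mu>0$, by Ignat and Nguyen \cite[Theorem~1.1]{IN}. On diagonal fields it consists of two copies of the form of $-\Delta-\mu w$. If $\phi\ne0$ has zero mean on every sphere $\partial B_r$, then
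\[
\int|\nabla\phi|^2-\mu w\phi^2\ge\int|\partial_r\phi|^2+\Big(\frac2{r^2}-\mu w\Big)\phi^2=\int f^2|\partial_r(\phi/f)|^2>0 .
\]
So $\mathcal H$ has exactly $2N_0$ nonpositive eigenvalues, where $N_0$ is the number of zeros in $(0,1]$ of the regular radial solution of $\Delta y+\mu wy=0$.

Since $(ry)_{rr}+\mu w\,ry=0$ and $w\le1$, at most $C$ of these zeros satisfy $r\le16/\sqrt\mu$. For $r=\ee^s\ge16/\sqrt\mu$, the function $\eta=y/f$ solves $(\ee^sf^2\eta')'+2\ee^sf^2\eta=0$. In that range \eqref{profile} gives $f^2\ge1/2$ and $\int(1-f^2)\,ds\le C$. Lemma~\ref{sturm} yields
\[
2N_0\le\kappa\log\sqrt\mu+C=\frac{\sqrt7}{2\pi}\log\mu+C .
\]

It remains to pass to $\lambda>0$. Let $\mathcal G\subset SO(3)$ be generated by $\operatorname{diag}(1,-1,-1)$ and the cyclic permutation of the coordinates. Call $u$ equivariant if $u(Rx)=Ru(x)R^{\mathsf T}$ for all $R\in\mathcal G$. Equation \eqref{EL} respects this symmetry, and $u_0$ is equivariant. The only $\mathcal G$-invariant element of $\mathcal S$ is $0$. Hence equivariant fields vanish at the origin and have zero spherical means, and $\mathcal H$ is positive definite on them. The implicit function theorem, in the equivariant $C^{2,1/2}$ maps, gives solutions $u_\lambda\to u_0$ as $\lambda\to0$ with boundary value $g$. They vanish at the origin. By continuity of the eigenvalues, their index is at most $2N_0$ for small $\lambda$.

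\medskip\noindent\emph{Proof of (ii).} The hedgehog is $u=f(r)g(x/r)$, where $f$ is the positive solution of
\[
-\Delta f=\big(\mu(1-f^2)+\lambda f(1-f)-6/r^2\big)f,\qquad f(0)=0,\quad f(1)=1
\]
(see \cite{Lamy}). For large $t$ we have $\mu\ge\max(\lambda,2)$. Since $\nabla^2h\ge0$ on $\mathcal N$, we have $\nabla^2h(u)\ge-C(1-f)$. So \eqref{profile} gives
\[
\mathcal H(\Phi)\ge\int_{B_1}|\nabla\Phi|^2-V|\Phi|^2,\qquad V=C\min(\mu,r^{-2}).
\]
By the Cwikel-Lieb-Rozenblum inequality \cite[Theorem~XIII.12]{RS}, the index is at most $C\int_{B_1}V^{3/2}\le C\log\mu$. For fixed $L$, $\mu$ is of order $t$ and $\lambda$ is of order $\sqrt t$. So this bound and the lower bound \eqref{indexlow} are both of order $\log t$. \qed

\section{Proof of Corollary~\ref{biax}}\label{sbiax}

We use the topological observation of Canevari \cite{Can}, in the signed form found in \cite{DMP}. If $u$ does not vanish, then
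\begin{equation}\label{oblate}
\tau(u(x_1))=-|u(x_1)|^3\quad\text{for some }x_1\in\Omega .
\end{equation}
Otherwise the largest eigenvalue of $u$ would be simple everywhere, and its eigenline would extend $g$ to a continuous map $\overline\Omega\to\mathcal N$.

\medskip\noindent\emph{Proof of (i).} By Theorem~\ref{main}, $|u|\ge1/2$, and the gradient of $\tau(u)/|u|^3$ is bounded by $C(\lambda+r_0^{-2})^{1/2}$. This function equals $1$ on $\partial\Omega$ and $-1$ at $x_1$, so it vanishes at some $x_0$. The stated ball around $x_0$ then lies in $\Omega$, and $|\tau(u)|\le\frac12|u|^3$ there.

\medskip\noindent\emph{Proof of (ii).} The upper bound follows from \eqref{mainest} and $w\le1$. In the lower bound, constants depend on $\Omega$ and $g$. Let $\bar w=\max w$. We may assume $\bar w\le1/2$, so that \eqref{oblate} holds.

The function $|u|^3-\tau(u)$ is at least $1/\sqrt2$ at $x_1$ and vanishes on $\partial\Omega$. By \eqref{ell}, rescaled, $|\nabla u|^2\le C(1+\lambda+\mu)$. So $|u|^3-\tau(u)\ge1/2$ in a ball $B_r(x_1)\subset\Omega$ with $r^{-2}=C(1+\lambda+\mu)$. Since $|u|^3-|u|^4\le w$, equation \eqref{eqw} gives $-\Delta w\ge\lambda-2(\lambda+\mu)\bar w$ in this ball. Either $(\lambda+\mu)\bar w\ge\lambda/4$, or $-\Delta w\ge\lambda/2$ and then $w(x_1)\ge\lambda r^2/12$. In both cases
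\begin{equation}\label{low1}
\lambda\le C(1+\lambda+\mu)\bar w .
\end{equation}
Next, $g$ is not constant, so its harmonic extension $H\colon\overline\Omega\to\mathcal S$ satisfies $\min|H|<1$. By \eqref{EL}, $|u-H|\le C(\mu\bar w+\lambda)$. Hence
\[
0<1-\min|H|\le\bar w+C(\mu\bar w+\lambda).
\]
Together with \eqref{low1}, this gives $1+\lambda\le C(1+\lambda+\mu)\bar w$. \qed

\medskip
Let us comment on the scope of these results. The second condition in \eqref{regime} is needed even for minimizers. Indeed, for any $t$ and for $L$ large, the energy is strictly convex on $\{|u|\le1\}$, so the hedgehog is the only critical point in the unit ball with radial data. A restriction on $t$ is also unavoidable in a local argument based on stability, since the entire hedgehog is stable for small $t$ \cite{INSZ}.

Three questions are not settled here. Our $t_0$ comes from compactness and is not explicit. We do not know whether global minimizers can melt when $t<t_0$ and $L\to0$. Finally, the datum in Theorem~\ref{sharp}(i) is not $\mathcal N$-valued: for $\mathcal N$-valued data we have shown that the logarithmic growth in \eqref{indexlow} is optimal, but not that the coefficient $\sqrt7/(2\pi)$ is.

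\end{document}
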